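\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\DeclareMathOperator{\crno}{cr}

\title{A Short Proof of the Strong Hanani--Tutte Theorem\\ on the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a graph embeds into the projective plane whenever
it can be drawn there with every two vertex-disjoint edges crossing evenly.
The main point is that if the graph is $3$-connected, nonplanar and different
from $K_5$, then small changes around the vertices make \emph{all} pairs of
edges cross evenly. The proof is constructive and uses no list of forbidden
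minors.
\end{abstract}

\section{Introduction}

Two edges of a graph are \emph{independent} if they have no common endpoint.
A \emph{Hanani--Tutte drawing}, or \emph{HT-drawing}, is a drawing in which
every two independent edges cross an even number of times. The subject of this
paper is the following theorem of Pelsmajer, Schaefer and Stasi.

\begin{theorem}[Strong Hanani--Tutte on the projective plane~\cite{PSS09}]
\label{t:main}
A graph has an HT-drawing on the projective plane $\RP^2$ if and only if it
embeds into $\RP^2$.
\end{theorem}

The original proof goes through the forbidden minors for $\RP^2$. Colin de
Verdi\`ere, Kalu\v{z}a, Pat\'ak, Pat\'akov\'a and Tancer~\cite{CKPPT17} found a
direct but long proof. They separate the drawing along a cycle, classify the
possible configurations of bridges on its two sides, redraw one side without
the crosscap, and iterate.

We show that such global redrawings can be avoided. After an easy reduction,
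it is enough to change the drawing in small disks around the vertices.

\paragraph{The planar theorem, the weak theorem and related results.}
We use two standard members of the Hanani--Tutte family. The first one is also
used in~\cite{CKPPT17}; see~\cite{PSS07} for a constructive proof.

\begin{theorem}[Hanani~\cite{Hanani34}, Tutte~\cite{Tutte70}]
\label{t:plane}
A graph with an HT-drawing on the sphere is planar.
\end{theorem}

\begin{theorem}[Weak Hanani--Tutte, {\cite[Theorem~3.2]{PSS09w}}]
\label{t:weak}
If a connected graph is drawn on $\RP^2$ so that every two edges, adjacent or
not, cross an even number of times, then it embeds into $\RP^2$.
\end{theorem}

Theorem~\ref{t:weak} has a very short proof, which we include. It holds on
every surface~\cite{CN00,PSS09w}. The strong version is more delicate: it is
true on the torus~\cite{FPS21}, but false on the orientable surfaces of genus
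at least four~\cite{FK19}.

\paragraph{Our approach---correcting the drawing at the vertices.}
The plan comes from the proof of Theorem~\ref{t:plane} by Fulek, Kyn\v{c}l and
P\'alv\"olgyi~\cite{FKP17}. They pass to a $3$-connected graph, make the edges
at each vertex cross evenly by local moves, and apply the weak theorem. If the
moves failed at a vertex $v$, then four edges at $v$ would be responsible (see
also~\cite{FK18}). By Menger's theorem, these edges would extend to two cycles
crossing an odd number of times, which is impossible in the plane.

On $\RP^2$ two cycles may well cross oddly, so this last step breaks down. Our
contribution is its replacement, Proposition~\ref{p:wheel}. We extend the four
edges to a subdivided wheel with hub $v$. The four `triangles' of this wheel
are homologically nontrivial, so every nontrivial cycle has to meet all of
them. This turns out to be so restrictive that the graph is planar or $K_5$.

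\paragraph{Organization of the paper.}
Sect.~\ref{s:drawings} collects basic facts on HT-drawings. In
Sect.~\ref{s:local} we state the local correction theorem and its two
ingredients, and in Sect.~\ref{s:main} we deduce Theorem~\ref{t:main}. The two
ingredients are proved in Sects.~\ref{s:moves} and~\ref{s:wheel}, and
Theorem~\ref{t:weak} in Sect.~\ref{s:weak}.

\section{Hanani--Tutte Drawings}
\label{s:drawings}

The material of this section is known; see~\cite{PSS09,CKPPT17,FPS21}. We give
the proofs to keep the paper self-contained.

Graphs are finite and simple. (Loops and parallel edges do not affect
embeddability.) Drawings are in general position: no edge passes through a
vertex, and there are finitely many crossings, each a transversal double
point. A self-crossing of an edge can be smoothed out without affecting the
other crossings, and we do so tacitly. For distinct edges $e$ and $f$, let
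$\crno(e,f)\in\Z_2$ be the parity of the number of their crossings.

Homology is taken over $\Z_2$. We rely on the standard description of the
intersection form of the projective plane:
\begin{itemize}
\item[$(*)$] Two closed curves in general position on $\RP^2$ cross an odd
number of times if and only if both are homologically nontrivial.
\end{itemize}

\paragraph{Nontrivial edges and cycles.}
Given a drawing of a graph $G$ on $\RP^2$, we choose a \emph{crosscap}, that
is, a homologically nontrivial simple closed curve $\gamma$, in general
position with respect to the drawing. Let $\lambda(e)\in\Z_2$ be the parity of
the number of crossings of an edge $e$ with $\gamma$. For a walk $P$, let
$\lambda(P)$ be the sum of $\lambda$ over its edges, with multiplicity. An
edge, path or cycle is \emph{trivial} if its value is $0$, and
\emph{nontrivial} otherwise. By~$(*)$, for cycles this agrees with homological
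triviality, and so it does not depend on $\gamma$. A subgraph is
\emph{balanced} if all its cycles are trivial.

\paragraph{Switches.}
A \emph{switch} at a vertex $x$ pushes a thin finger of $\gamma$ over $x$. It
changes $\lambda$ exactly on the edges incident with $x$. The drawing of $G$
stays as it is.

\begin{lemma}
\label{l:switch}
All edges of a balanced subgraph $H$ can be made trivial by switches at
vertices of $H$. If $H_0\subseteq H$ is connected and its edges are already
trivial, then no switch at a vertex of $H_0$ is needed.
\end{lemma}

\begin{proof}
Choose a root in each component of $H$, taking it in $H_0$ if possible. As $H$
is balanced, all walks in $H$ from the root to a vertex $x$ have the same value
$\mu(x)$. Then $\lambda(xy)=\mu(x)+\mu(y)$ for every edge $xy$ of $H$, and $\mu$
vanishes on $H_0$. Switch at the vertices with $\mu(x)=1$.
\end{proof}

\begin{lemma}
\label{l:basic}
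The following holds for every HT-drawing of a graph $G$ on $\RP^2$.
\begin{enumerate}[$(a)$]
\item Every two nontrivial cycles share a vertex.
\item If every two nontrivial edges share a vertex, then $G$ is planar.
\item If $G-x$ is balanced for some vertex $x$, then $G$ is planar.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Vertex-disjoint cycles cross evenly in an HT-drawing. Apply~$(*)$.

$(b)$ Cutting $\RP^2$ along $\gamma$ gives a disk, and each crossing with
$\gamma$ leaves two opposite loose ends on its boundary. Glue in a second disk
to obtain a sphere, and join each pair of loose ends by a slightly perturbed
diameter of the new disk. Every two diameters cross once, so $\crno(e,f)$
changes by $\lambda(e)\lambda(f)$. This is $0$ when $e$ and $f$ are independent.
Hence Theorem~\ref{t:plane} applies.

$(c)$ Make the edges of $G-x$ trivial by Lemma~\ref{l:switch} and use~$(b)$.
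\end{proof}

\section{Local Correction Theorem}
\label{s:local}

A \emph{local change at $v$} is a redrawing of the edges incident with a vertex
$v$ inside a small disk around $v$. It affects $\crno(e,f)$ only if both $e$ and
$f$ are incident with $v$, and it preserves the homology class of every cycle.

\begin{theorem}
\label{t:local}
Let $G$ be a $3$-connected nonplanar graph other than $K_5$. Then every
HT-drawing of $G$ on $\RP^2$ can be turned by local changes into a drawing in
which every two edges cross an even number of times.
\end{theorem}

The proof has two ingredients, linked by the following notion.

\begin{definition}
\label{d:obstruction}
In a drawing on $\RP^2$, four distinct edges incident with a vertex $v$ form an
\emph{obstruction at $v$} if they have the following property: whenever two
cycles share only the vertex $v$ and together contain all four edges, both
cycles are nontrivial.
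\end{definition}

\begin{lemma}
\label{l:moves}
If an HT-drawing on $\RP^2$ has no obstruction at $v$, then a local change at
$v$ makes every two edges incident with $v$ cross evenly.
\end{lemma}

\begin{proposition}
\label{p:wheel}
If an HT-drawing of a $3$-connected graph $G$ on $\RP^2$ has an obstruction,
then $G$ is planar or $G=K_5$.
\end{proposition}

We prove these statements in Sects.~\ref{s:moves} and~\ref{s:wheel}, using only
Sect.~\ref{s:drawings} and Menger's theorem.

\begin{proof}[Proof of Theorem~\ref{t:local}]
By Proposition~\ref{p:wheel} there is no obstruction, so Lemma~\ref{l:moves}
applies at every vertex. Two edges share at most one vertex, and therefore the
changes at different vertices do not interfere.
\end{proof}

\section{Proof of the Strong Hanani--Tutte Theorem on $\RP^2$}
\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
An embedding is an HT-drawing. For the converse, let $G$ have an HT-drawing on
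$\RP^2$; we use induction on the number of vertices. Planar graphs and $K_5$
embed into $\RP^2$. If $G$ is any other $3$-connected graph, it embeds by
Theorems~\ref{t:local} and~\ref{t:weak}.

Thus we may assume that a smallest separating set $X$ of vertices has
$|X|\le2$. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are proper induced
subgraphs with $V(G_1)\cap V(G_2)=X$.

Suppose that $|X|\le1$. The graphs $G_1-X$ and $G_2-X$ are disjoint, so one of
them, say $G_2-X$, is balanced by Lemma~\ref{l:basic}$(a)$. Then $G_2$ is planar
by Lemma~\ref{l:basic}$(c)$. Embed $G_1$ by induction, and insert $G_2$ into a
face, chosen incident with the vertex of $X$ if there is one.

Now let $X=\{x,y\}$. By the minimality of $X$, each $G_i$ contains an $xy$-path
$P_i$. If $xy\in E(G)$, put $G_i^+=G_i$. Otherwise, let $G_i^+$ be $G_i$ with a
new edge $xy$ drawn along $P_{3-i}$. An edge of $G_i$ independent of $xy$ is
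independent of all edges of $P_{3-i}$, so we have an HT-drawing of each $G_i^+$.

The graphs $G_1^+-x=G_1-x$ and $G_2^+-y=G_2-y$ are disjoint subgraphs of $G$.
By Lemma~\ref{l:basic}$(a)$ and symmetry, we may assume that the second one is
balanced. Then $G_2^+$ is planar by Lemma~\ref{l:basic}$(c)$. Embed $G_1^+$ into
$\RP^2$ by induction. Take a plane embedding of $G_2^+$ with $xy$ on the outer
face, and squeeze it into a thin disk along the edge $xy$ of $G_1^+$, in place
of that edge. The result contains an embedding of $G$.
\end{proof}

\section{Local Moves and the Proof of Lemma~\ref{l:moves}}
\label{s:moves}

The argument below is the one from~\cite[Sect.~3, Case~3]{FKP17}, rephrased in
terms of a tournament.

\begin{proof}[Proof of Lemma~\ref{l:moves}]
We may assume that $v$ is not isolated. Going once around $v$ from some
starting direction gives a linear order $<$ of the edges at $v$. For two
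distinct such edges, put
\[
 t(e,f)=\crno(e,f)+[e<f]\in\Z_2,
\]
where $[e<f]$ is $1$ if $e<f$ and $0$ otherwise. Write $e\to f$ if $t(e,f)=1$.
Since $t(e,f)+t(f,e)=1$, this defines a tournament. We use two local changes.
\begin{itemize}
\item A \emph{flip} exchanges the ends of two edges that are consecutive in
$<$, at the cost of one new crossing between them. The tournament does not
change.
\item A \emph{twist} of $e$ lets $e$ spiral once around $v$, crossing every
other edge at $v$ once. The order does not change, and all arrows at $e$ are
reversed.
\end{itemize}
Fix an edge $e_0$ at $v$. By twisting other edges, arrange that $e_0\to e$ for
all $e\ne e_0$. If the tournament is now transitive, sort the edges by flips so
that $e<f$ exactly when $e\to f$. Then $\crno(e,f)=0$ for all pairs of edges at
$v$, and we are done.

Otherwise there is a directed triangle $e_1\to e_2\to e_3\to e_1$, and it avoids
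$e_0$. We show that $e_0,e_1,e_2,e_3$ form an obstruction, contrary to the
assumption. Let $C$ and $C'$ be cycles that share only $v$ and together contain
these edges. By symmetry, $C$ contains $e_0,e_1$ and $C'$ contains $e_2,e_3$.
Exactly three arrows lead from the first pair to the second. Summing over
$e\in\{e_0,e_1\}$ and $f\in\{e_2,e_3\}$, we get
\[
 \sum\crno(e,f)+\sum[e<f]=1 .
\]
The first sum is the parity of the number of crossings of $C$ with $C'$ away
from $v$, because all other pairs in $E(C)\times E(C')$ are independent. The
second sum is $1$ if and only if exactly one of $e_2,e_3$ lies between $e_0$ and
$e_1$, that is, if and only if the two curves cross at $v$. If they only touch
at $v$, we pull them apart there. Altogether the curves cross an odd number of
times, and both are nontrivial by~$(*)$.
\end{proof}

\section{Wheels and the Proof of Proposition~\ref{p:wheel}}
\label{s:wheel}

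Throughout this section, we fix an HT-drawing of a $3$-connected graph $G$ on
$\RP^2$ and an obstruction formed by the edges $e_i=vu_i$, $i=1,\dots,4$. Indices
are taken modulo~$4$.

\paragraph{The wheel.}
The graph $G-v$ is $2$-connected. By Menger's theorem, it contains two disjoint
paths from $\{u_1,u_2\}$ to $\{u_3,u_4\}$. By the same theorem, it also contains
two disjoint paths joining the first of these paths to the second, with no inner
vertex on either. Let $S$ be the union of the four paths. It consists of a cycle
$Z$ and four disjoint paths $L_i$, possibly of length zero, where $L_i$ leads
from $u_i$ to a vertex $z_i$ and meets $Z$ only in $z_i$. We renumber so that
$z_1,z_2,z_3,z_4$ lie on $Z$ in this cyclic order; see Fig.~\ref{f:wheel}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,0) circle (2.4);
\foreach \i/\a in {1/180,2/90,3/0,4/270}{
  \draw (0,0) -- (\a:2.4);
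  \fill (\a:2.4) circle (2pt);
  \fill (\a:1.05) circle (2pt);
  \node at (\a:2.75) {$z_{\i}$};
  \node at (\a-18:1.1) {$u_{\i}$};
  \node at (\a+10:1.8) {$L_{\i}$};
  \node at (\a-45:2.8) {$A_{\i}$};
}
\draw[line width=2pt] (-1.05,0) -- (1.05,0);
\fill (0,0) circle (2.5pt);
\node at (0.27,0.27) {$v$};
\end{tikzpicture}
\caption{The graph $S$ together with $e_1,\dots,e_4$, shown as an abstract graph.
After switching, only the two thick edges $e_1$ and $e_3$ are nontrivial.}
\label{f:wheel}
\end{figure}

The vertices $z_i$ divide $Z$ into four arcs; let $A_i$ be the one from $z_i$ to
$z_{i+1}$. Let $T_i$ be the cycle formed by $e_i$, $L_i$, $A_i$, $L_{i+1}$ and
$e_{i+1}$. Definition~\ref{d:obstruction}, applied to $T_i$ and $T_{i+2}$, shows
that every $T_i$ is nontrivial. Hence $\lambda(Z)=\sum_i\lambda(T_i)=0$, so $S$ is
balanced, and we make its edges trivial by Lemma~\ref{l:switch}. Now
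$\lambda(e_i)+\lambda(e_{i+1})=\lambda(T_i)=1$. After a possible switch at $v$,
\begin{equation}
\label{e:normal}
 \lambda=0\text{ on }E(S),\qquad \lambda(e_1)=\lambda(e_3)=1,\qquad
 \lambda(e_2)=\lambda(e_4)=0 .
\end{equation}
This setting is symmetric: we may exchange the indices $2$ and $4$, and we may
shift all indices by one provided that we also switch at $v$.

Put $X=\{v,z_1,z_3\}$, and let $\Theta$ be the subgraph formed by $Z$, $L_2$,
$L_4$, $e_2$ and $e_4$. All its edges are trivial. The graph $\Theta-X$ has two
components, $Y_2\supseteq L_2$ and $Y_4\supseteq L_4$.

\begin{claim}
\label{c:reach}
Every vertex $r\notin X$ is joined to $Y_2\cup Y_4$ by a path in $G-X$.
\end{claim}

\begin{proof}
By $3$-connectivity, there are three paths from $r$ to the three vertices of $X$
that pairwise share only $r$. If the claim fails for $r$, they avoid
$Y_2\cup Y_4$. Together with $\Theta$, they then form a subdivision $H$ of
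$K_{3,3}$ with classes $X$ and $\{r,z_2,z_4\}$. Two of the three paths have the
same value of $\lambda$; let $x\in X$ be the end of the remaining one. A cycle of
$H-x$ either lies in $\Theta$, or consists of the two paths of equal value and a
path in $\Theta$. So $H-x$ is balanced, and $H$ is planar by
Lemma~\ref{l:basic}$(c)$, a contradiction.
\end{proof}

\paragraph{Nontrivial edges away from $v$.}
An \emph{ear} is a path in $G-v$ with two distinct ends in $S$, and with no other
vertex and no edge in $S$.

\begin{claim}
\label{c:ears}
Every nontrivial ear is a single edge, namely $z_1z_3$ or $z_2z_4$.
\end{claim}

\begin{proof}
Let $R$ be a nontrivial ear with ends $p$ and $q$. Each $T_j$ contains $p$ or
$q$. Otherwise, a path in the connected graph $S-V(T_j)$ would complete $R$ to a
nontrivial cycle disjoint from $T_j$, contradicting Lemma~\ref{l:basic}$(a)$. A
vertex of $L_i$ lies only on $T_{i-1}$ and $T_i$, and the remaining vertices of
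$S$ lie on just one $T_j$. Consequently, $p\in L_i$ and $q\in L_{i+2}$ for some
$i$, say for $i=1$.

Suppose that $p\ne z_1$. Consider the cycle that leaves $v$ along $e_1$, follows
$L_1$ to $p$ and $R$ to $q$, and returns along $L_3$ and $e_3$. It shares only $v$
with the trivial cycle formed by $e_2$, $L_2$, $A_1$, $A_4$, $L_4$ and $e_4$. This
contradicts Definition~\ref{d:obstruction}. Thus $p=z_1$, and likewise $q=z_3$.
We have shown that the ends of every nontrivial ear are $z_1,z_3$ or $z_2,z_4$.

Suppose now that $R$ has an inner vertex. By Claim~\ref{c:reach}, there is a path
in $G-X$ from the interior of $R$ to $S$. Let $Q$ be a shortest one. Its first
vertex splits $R$ into two parts with different values of $\lambda$, and each part
forms an ear with $Q$. One of these two ears is nontrivial. But it has exactly one
end in $\{z_1,z_3\}$, which we have just excluded.
\end{proof}

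We call the nontrivial ears \emph{diagonals}. By Lemma~\ref{l:basic}$(a)$, a
nontrivial cycle of $G-v$ meets both $T_1$ and $T_3$, so it has at least two
vertices in $S$. It therefore splits into ears and edges of $S$, and one of the
ears is nontrivial. Hence deleting the diagonals from $G-v$ leaves a balanced
graph. We apply Lemma~\ref{l:switch} to this graph with $H_0=S$. This
preserves~\eqref{e:normal}, and from now on
\begin{equation}
\label{e:diagonals}
 \text{the nontrivial edges of $G-v$ are exactly the diagonals.}
\end{equation}

\paragraph{Nontrivial edges at $v$.}
A diagonal also restricts the edges incident with $v$.

\begin{claim}
\label{c:hub}
If $z_1z_3$ is a diagonal, then every nontrivial edge at $v$ ends in $z_1$ or
$z_3$. If $z_2z_4$ is a diagonal, then every trivial edge at $v$ ends in $z_2$ or
$z_4$.
\end{claim}

\begin{proof}
The second statement follows from the first by shifting the indices and switching
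at $v$. For the first, suppose that $vw$ is nontrivial and $w\notin X$. By
Claim~\ref{c:reach}, there is a path in $G-X$ from $w$ to $Y_2\cup Y_4$. Let $Q$ be
a shortest one. By symmetry, it ends in $Y_2$ and so avoids $Y_4$. The connected
graph $Q\cup Y_2$ contains none of $z_1,z_3,z_4$, so its edges are trivial
by~\eqref{e:diagonals}. Also, $w\ne u_2$ because $e_2$ is trivial. Thus a
$wu_2$-path in $Q\cup Y_2$ forms a nontrivial cycle with $vw$ and $e_2$. This cycle
is disjoint from the nontrivial cycle formed by $A_3$, $A_4$ and the diagonal
$z_1z_3$, contradicting Lemma~\ref{l:basic}$(a)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:wheel}]
If there is no diagonal, then all nontrivial edges are incident with $v$. If there
is exactly one, say $z_1z_3$, then by Claim~\ref{c:hub} all nontrivial edges have
both ends in $\{v,z_1,z_3\}$. In both cases $G$ is planar by
Lemma~\ref{l:basic}$(b)$.

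Suppose that there are two diagonals. By Claim~\ref{c:hub}, all neighbours of $v$
are among the $z_i$; in particular, $u_i=z_i$ for each $i$. Assume that
$G-\{v,z_1,\dots,z_4\}$ has a component $K$. By $3$-connectivity, $K$ has at least
three neighbours, and $v$ is not one of them. So $K$ is adjacent to two opposite
vertices, say to $z_1$ and $z_3$. A $z_1z_3$-path through $K$ is trivial
by~\eqref{e:diagonals}, and it forms a trivial cycle with $e_1$ and $e_3$. This
cycle shares only $v$ with the triangle $vz_2z_4$, contradicting
Definition~\ref{d:obstruction}. Hence $G$ has just five vertices, and $G=K_5$.
\end{proof}

\section{The Weak Hanani--Tutte Theorem}
\label{s:weak}

For completeness, we prove Theorem~\ref{t:weak}. The idea of comparing
intersection forms goes back to Cairns and Nikolayevsky~\cite{CN00}.

\begin{proof}[Proof of Theorem~\ref{t:weak}]
Let $G$ be the graph. Thicken each vertex in the drawing to a small disk and each
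edge to a thin band, regarding the bands as disjoint where the edges cross. Cap
every boundary component of the resulting surface with a disk. We obtain a closed
connected surface $\Sigma$ in which $G$ is embedded, and the cycles of $G$ generate
$H_1(\Sigma)$.

Represent two cycles $C$ and $C'$ of $G$, possibly equal, by curves on $\Sigma$ that
run parallel to the edges in the bands and cross only in the vertex disks. When the
disks and bands are put back on $\RP^2$, the curves gain one crossing for each
crossing of $e$ and $f$, for every pair $(e,f)\in E(C)\times E(C')$ with $e\ne f$.
The total gain is even. By~$(*)$, the intersection number of $C$ and $C'$ on
$\Sigma$ is therefore $\lambda(C)\lambda(C')$, so the intersection form of $\Sigma$
has rank at most one. On a closed surface this form is nondegenerate. Hence
$\dim H_1(\Sigma)\le1$, and $\Sigma$ is the sphere or the projective plane. In
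either case $G$ embeds into $\RP^2$.
\end{proof}

\end{document}
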